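\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pal}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cs}{\overset{*}{c}{}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title[Reconstruction of Frobenius manifolds]
{On reconstructing a Frobenius manifold from its almost dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dubrovin's Reconstruction Theorem, which inverts the
almost duality of Frobenius manifolds. The Frobenius structure is obtained as a
limit of rescaled translates of the almost Frobenius structure, so no
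Christoffel symbols or curvatures have to be computed. The argument works for
every charge and does not use semisimplicity. It also shows that a sign rule
assumed in the original proof is necessary, and reduces this rule to the
constancy of one function.
\end{abstract}

\maketitle

\section{Introduction}

Away from its discriminant a Frobenius manifold carries two flat metrics and two
multiplications, and so it produces two solutions of the WDVV equations.
B.~Dubrovin \cite{du} called the passage from the first structure to the second
one {\it almost duality}. He axiomatized the second structure and showed, in his
Reconstruction Theorem, that the first one can be recovered from it. The proof
in \cite{du} consists of seven lemmas. One finds the Christoffel symbols of the
reconstructed metric and substitutes them in turn into the curvature, the
covariant derivative of the multiplication, that of the unity, and the second
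covariant derivative of the Euler vector field. The later metric-free version of
the theory \cite{kms} is also built on explicit formulae for the connections.

Our purpose is to show that these computations can be dispensed with. The flow
of the future unity $e$ preserves the future multiplication and replaces the
Euler vector field $E$ by $E+\lambda e$. The translates of the given structure
along this flow therefore depend {\it rationally} on the time $\lambda$. After a
rescaling, their value at $\lambda=\infty$ is the reconstructed structure. Each
translate is flat and has a potential, being a copy of the given structure, and
so the same holds at infinity. The failure of the unity to be flat is of order
$1/\lambda$, and it disappears in the limit.

One point of the formulation needs care. The proof in \cite{du} begins by using
the rule that $e$ reverses the sign of the pairing of twisted periods. This rule
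is derived there for duals of Frobenius manifolds, but it is not repeated in the
list of axioms. It has to be read as a part of them, since otherwise the theorem
fails already in dimension one. We prove the theorem under this rule, and we show
that the rule is also necessary for the conclusion.

Section \ref{s2} contains the definitions. In Section \ref{s3} we recall the
construction of the dual and then prove the Reconstruction Theorem. In Section
\ref{s4} we give the one-dimensional example and indicate the sources of the
ideas that we use.

\section{Frobenius and almost Frobenius manifolds}\label{s2}

Manifolds are real smooth or complex analytic, and all constants belong to the
corresponding field. A metric is a nondegenerate symmetric bilinear form. A
Frobenius algebra is a commutative associative algebra with a unity and with a
metric for which all multiplication operators are symmetric. We sum over
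repeated indices. A multiplication of tangent vectors is regarded as a tensor,
so that
$$
\Lie_x(\cdot)(u,v)=[x,u\cdot v]-[x,u]\cdot v-u\cdot[x,v].
$$
The charge $d$ is an arbitrary constant, and we put
$$
r=\frac{1-d}{2}.
$$

{\bf Definition 1.} A {\it Frobenius manifold} of charge $d$ is a manifold $M$
with a vector field $E$ and with Frobenius algebras
$(T_tM,\,\cdot\,,\langle~,~\rangle)$, whose unity is denoted by $e$, subject to
three conditions.

{\bf FM1.} The Levi-Civita connection $\nabla$ of $\eta=\langle~,~\rangle$ is
flat, and $\nabla e=0$.

{\bf FM2.} For $c(u,v,w)=\langle u\cdot v,w\rangle$ the 4-tensor $\nabla c$ is
symmetric.

{\bf FM3.} $\Lie_E(\cdot)(u,v)=u\cdot v$, \ $\Lie_E\eta=(2-d)\eta$, \ and
$\nabla\nabla E=0$.

\medskip

{\bf Definition 2.} An {\it almost Frobenius manifold} of charge $d$ is a
manifold $M_*$ with a vector field $e$ and with Frobenius algebras
$(T_pM_*,*,(~,~))$, whose unity is denoted by $E$, subject to three conditions.

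{\bf AFM1.} The Levi-Civita connection $D$ of $g=(~,~)$ is flat.

{\bf AFM2.} For $c_*(u,v,w)=(u*v,w)$ the 4-tensor $Dc_*$ is symmetric, and
$D_uE=ru$ for all $u$.

{\bf AFM3.} The field $e$ is everywhere invertible for $*$, and
$ef\in\cP_{\nu-1}$ for every $\nu$ and every $f\in\cP_\nu$.

\medskip

Here $\cP_\nu$ consists of the {\it twisted periods}, that is, the local
solutions of
\begin{equation}\label{per}
\pal_i\pal_jf=\nu\,\cs_{ij}^k\,\pal_kf ,
\end{equation}
where $\pal_i=\pal/\pal p^i$ in flat coordinates $p^i$ of $g$, and
$\pal_i*\pal_j=\cs_{ij}^k\pal_k$. This is a linear system of the first order for
$df$. Its compatibility conditions follow from the symmetry of $Dc_*$ and the
associativity of $*$. Hence, for each $\nu$, {\it the differential of a twisted
period can be prescribed arbitrarily at any one point}.

\medskip

{\bf Remark 1.} In \cite[Definition 9]{du} it is assumed that $d\ne1$, and AFM2
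is stated in coordinates: $c_*$ is given by the third derivatives of a function
$F_*$, and
$$
E=rp^i\pal_i,\qquad p^i\pal_iF_*=2F_*+\frac{(p,p)}{1-d}.
$$
This clearly implies our AFM2. For $d\neq1$ the converse holds as well. The first
formula is achieved by a shift of the origin. As $E$ is the unity, the Hessian of
$p^i\pal_iF_*-2F_*$ is then $g/r$, and the second formula is achieved by adding
an affine function to $F_*$.

\section{Almost duality and the Reconstruction Theorem}\label{s3}

Fractions of vectors will always denote division with respect to the
multiplication $\cdot\,$.

\subsection{The dual of a Frobenius manifold}

The following statement is due to Dubrovin \cite{du}. We include a proof, by the
familiar method of second structure connections \cite[\S 9.2]{he}, in order to
have both halves of the duality at hand. It is not used in the proof of the
Reconstruction Theorem.

\begin{prop}\label{dual}
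Let $M$ be a Frobenius manifold of charge $d$, and let $M_*\subset M$ be the open
set where $E$ is invertible. The field $e$ and the formulae
\begin{equation}\label{star}
u*v=\frac{u\cdot v}{E},\qquad (u,v)=\Big\langle u,\frac vE\Big\rangle
\end{equation}
make $M_*$ an almost Frobenius manifold of charge $d$ on which $(e,E)$ is locally
constant.
\end{prop}

\pf Evidently (\ref{star}) is a Frobenius algebra with the unity $E$, the inverse
of $e$ in it is $E\cdot E$, and $(e,E)=\langle e,e\rangle$ is locally constant.

Take flat coordinates $t^\al$ of $\eta$ with $e=\pal_1$. Let $C_\al$ and $\cU$ be
the operators $\pal_\al\cdot$ and $E\cdot$, and put $\Omega_\al=C_\al\cU^{-1}$.
All these operators commute and are $\eta$-symmetric. By FM3 the matrix
$A_\nu=r+\nu-\nabla E$ is constant, and the $\eta$-adjoint of $A_0$ is $-1-A_0$.
Axiom FM2 and the first equation of FM3 give
\begin{equation}\label{dU}
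\pal_\al C_\beta=\pal_\beta C_\al,\qquad \pal_\al\,\cU=C_\al+[C_\al,A_\nu].
\end{equation}
Consequently
$$
\pal_\al\Omega_\beta+\Omega_\al A_\nu\Omega_\beta
=\big(\pal_\al C_\beta-\Omega_\beta C_\al(1+A_\nu)\big)\,\cU^{-1}
+\Omega_\beta A_\nu\Omega_\al+\Omega_\al A_\nu\Omega_\beta
$$
is symmetric in $\al,\beta$. So the torsion-free connections
$D^\nu_uv=\nabla_uv+A_\nu(u*v)$ are flat. From (\ref{dU}) we also get
$$
\pal_\al\,\cU^{-1}=\cU^{-1}A_0\Omega_\al+\Omega_\al(-1-A_0)\,\cU^{-1},
$$
which says that $D^0g=0$. Thus $D=D^0$, and AFM1 holds. The vanishing of the term
linear in $\nu$ in the curvature of $D^\nu=D+\nu\,*$ gives the symmetry of
$Dc_*$, while $D_uE=\nabla_uE+A_0u=ru$. This is AFM2.

Finally, $f\in\cP_\nu$ means that the row vector $\xi=df$ satisfies
$\pal_\al\xi=\xi A_\nu\Omega_\al$. In particular
$\dot\xi:=\pal_1\xi=\xi A_\nu\,\cU^{-1}$. Since
$\pal_1\Omega_\al=-\cU^{-1}\Omega_\al$ by (\ref{dU}), differentiation in $t^1$
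gives $\pal_\al\dot\xi=\dot\xi A_{\nu-1}\Omega_\al$. This is AFM3. \epf

\subsection{Reconstruction}

\begin{theorem}\label{main}
Let $M_*$ be an almost Frobenius manifold of charge $d$, and let $\bar e$ be the
inverse of $e$ for the multiplication $*$. Put
\begin{equation}\label{dot}
u\cdot v=u*v*\bar e,\qquad \langle u,v\rangle=(u,v*\bar e).
\end{equation}
The following statements are equivalent.

{\rm (a)} The shift by $e$ reverses the sign of the pairing of twisted periods:
$$
(d(ef),dh)=-(df,d(eh))\qquad\text{for all }\nu,\ f\in\cP_\nu,\ h\in\cP_{1-\nu}.
$$

{\rm (b)} The function $(e,E)$ is locally constant.

{\rm (c)} The formulae {\rm(\ref{dot})} make $M_*$ a Frobenius manifold of charge
$d$, with unity $e$ and Euler vector field $E$.
\end{theorem}

Dubrovin's Reconstruction Theorem is the implication (a)$\Rightarrow$(c) for
$d\ne1$.

\medskip

\pf The multiplication $\cdot$ is commutative and associative, $e$ is its unity,
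and the form $\eta=\langle~,~\rangle$ is nondegenerate. We have
$(u*v)\cdot E=u\cdot v$. Taking $u=v=e$ we see that $E$ is invertible for
$\cdot\,$, and so $u*v=u\cdot v/E$. In terms of the 1-form
$$
\theta(u)=(E,u)
$$
the two structures read
\begin{align}
g(u,v)&=\theta\Big(\frac{u\cdot v}{E}\Big),&
c_*(u,v,w)&=\theta\Big(\frac{u\cdot v\cdot w}{E^2}\Big),\label{old}\\
\eta(u,v)&=\theta(u\cdot v),& c(u,v,w)&=\theta(u\cdot v\cdot w),\label{new}
\end{align}
where $E^2=E\cdot E$. In particular (\ref{dot}) is a Frobenius algebra. By AFM2,
\begin{equation}\label{Dth}
D\theta=r\,g .
\end{equation}

Everything is now expressed through $\cdot\,$, $E$ and $\theta$. We first find
how $e$ moves these three objects.

\begin{lemma}\label{lie}
On any almost Frobenius manifold
\begin{gather}
\Lie_e(*)(u,v)=-e*u*v,\label{lstar}\\
[e,E]=e,\qquad \Lie_e(\cdot)=0,\qquad \Lie_e\theta=d(e,E).\label{three}
\end{gather}
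\end{lemma}

\pf Let $f\in\cP_\nu$. Differentiating (\ref{per}) along $e$ we obtain
$$
\pal_i\pal_j(ef)=\nu\,\cs_{ij}^l\,\pal_l(ef)
+\big[\pal_i\pal_je^k+\nu\,(\Lie_e\cs)_{ij}^k\big]\pal_kf .
$$
By AFM3 the left side equals $(\nu-1)\,\cs_{ij}^l\,\pal_l(ef)$, and by
(\ref{per}) we have $\pal_l(ef)=(\pal_le^k+\nu\,\cs_{lm}^ke^m)\pal_kf$. Hence
\begin{equation}\label{br}
\Big[\pal_i\pal_je^k+\cs_{ij}^l\,\pal_le^k
+\nu\big((\Lie_e\cs)_{ij}^k+\cs_{ij}^l\,\cs_{lm}^k\,e^m\big)\Big]\pal_kf=0 .
\end{equation}
At a given point both $\nu$ and $df$ are arbitrary. So the coefficient of $\nu$
in the bracket vanishes, which is (\ref{lstar}).

For $u=v=E$ the equation (\ref{lstar}) becomes $[e,E]=e$. Applying $\Lie_e$ to
$e*\bar e=E$ we now get $-e+e*[e,\bar e]=e$, that is, $[e,\bar e]=2E$. Therefore,
by the Leibniz rule,
$$
\Lie_e(\cdot)(u,v)=-2\,e*u*v*\bar e+u*v*[e,\bar e]=0 .
$$
The form $\theta$ is closed, since $D\theta$ is symmetric. So
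$\Lie_e\theta=d(\theta(e))$. \epf

The next lemma is the heart of the proof.

\begin{lemma}\label{limit}
Under the assumption {\rm (b)} the axioms FM1 and FM2 hold.
\end{lemma}

\pf Let $\phi_\lambda$ be the flow of $e$, defined near a given point for small
$|\lambda|$. By (\ref{three}) and (b) it preserves $e$, $\theta$ and the
multiplication $\cdot\,$, and
$$
\phi_\lambda^*E=E+\lambda e .
$$
Consider the tensors
$$
\eta_\ve(u,v)=\theta\Big(\frac{u\cdot v}{e+\ve E}\Big),\qquad
c_\ve(u,v,w)=\theta\Big(\frac{u\cdot v\cdot w}{(e+\ve E)^2}\Big),
$$
and let $\nabla^\ve$ be the Levi-Civita connection of $\eta_\ve$. According to
(\ref{old}), for small $\lambda\neq0$ and $\ve=1/\lambda$ they are rescaled
copies of the given tensors:
$$
\eta_\ve=\lambda\,\phi_\lambda^*g,\qquad c_\ve=\lambda^2\phi_\lambda^*c_*,
\qquad\text{hence}\quad\nabla^\ve=\phi_\lambda^*D .
$$
Pulling back AFM1, AFM2 and (\ref{Dth}), we find that for all large $|\ve|$
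\begin{equation}\label{eps}
\nabla^\ve\ \text{is flat},\qquad
\nabla^\ve c_\ve\ \text{is symmetric},\qquad
\nabla^\ve\theta=r\,\ve\,\eta_\ve .
\end{equation}

Fix any coordinates near the given point. The components of $\eta_\ve$ and
$c_\ve$ and their partial derivatives at this point are rational functions of
$\ve$. They are regular at $\ve=0$, where multiplication by $e+\ve E$ is the
identity. So are the components of $\eta_\ve^{-1}$, because $\eta_0=\eta$ is
nondegenerate. Thus (\ref{eps}), taken at this point, is a list of identities
between rational functions of $\ve$ that are regular at $0$. These identities
hold for infinitely many $\ve$, and hence also for $\ve=0$. By (\ref{new}) they
then say that $\nabla$ is flat, $\nabla c$ is symmetric and $\nabla\theta=0$. As
$\theta(u)=\langle e,u\rangle$, the last equation means $\nabla e=0$. \epf

What remains of (c) is a count of degrees.

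\begin{lemma}\label{euler}
Under the assumption {\rm (b)} the axiom FM3 holds.
\end{lemma}

\pf In flat coordinates of $g$ we have $\pal_iE^l=r\delta_i^l$. Applying $\pal_i$
to $E^l\,\cs_{lj}^k=\delta_j^k$ and using the symmetry of $Dc_*$ we get
$E(\cs_{ij}^k)=-r\,\cs_{ij}^k$, that is, $\Lie_E(*)=0$. Also $\Lie_Eg=2rg$, and
so $\Lie_E\theta=2r\theta$. From $[E,e]=-e$ and $e*\bar e=E$ it follows that
$[E,\bar e]=\bar e$. Now (\ref{dot}) and (\ref{new}) give
$$
\Lie_E(\cdot)(u,v)=u\cdot v,\qquad \Lie_E\eta=(2r+1)\eta=(2-d)\eta .
$$
The flow of $E$ multiplies $\eta$ by constants, so it preserves the flat
connection $\nabla$. It is therefore affine in the flat coordinates of $\eta$,
and $\nabla\nabla E=0$. \epf

We have shown that (b) implies (c). Conversely, (c) implies (b), because
$(e,E)=\theta(e)=\langle e,e\rangle$ and $\nabla e=0$.

It remains to compare (a) with (b). Let $u$ and $v$ be the $g$-gradients of
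$f\in\cP_\nu$ and $h\in\cP_{1-\nu}$. By (\ref{per}),
\begin{align*}
(d(ef),dh)&=(D_ve,u)+\nu\,(e,u*v),\\
(df,d(eh))&=(D_ue,v)+(1-\nu)(e,u*v).
\end{align*}
We add these equations and apply Lemma \ref{lie} to $g(u,v)=\theta(u*v)$:
\begin{equation}\label{defect}
\begin{split}
(d(ef),dh)+(df,d(eh))&=(\Lie_eg)(u,v)+(e,u*v)\\
&=(\Lie_e\theta)(u*v).
\end{split}
\end{equation}
At a given point $u$ and $v$ are arbitrary, and one may take $v=E$. So (a) is
equivalent to the vanishing of $\Lie_e\theta=d(e,E)$. This finishes the proof of
Theorem \ref{main}. \epf

\begin{cor}
The constructions {\rm(\ref{star})} and {\rm(\ref{dot})} are mutually inverse
bijections between Frobenius structures of charge $d$ with invertible $E$ and
almost Frobenius structures of charge $d$ with locally constant $(e,E)$.
\end{cor}

\pf Both maps are defined, by Proposition \ref{dual} and Theorem \ref{main}. One
composition is the identity by (\ref{old}) and (\ref{new}). For the other one,
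substitute (\ref{star}) and $\bar e=E\cdot E$ into (\ref{dot}). \epf

\section{Example and remarks}\label{s4}

{\bf Example 1.} The conditions of Theorem \ref{main} do not follow from
AFM1--AFM3. Let $d\ne1$ be real, and on the half-line $p>0$ put
$$
g=dp^2,\qquad F_*=\frac{p^2\log p}{2r},\qquad E=rp\,\pal_p,\qquad
e=p^{1-1/r}\pal_p .
$$
Then $\pal_p*\pal_p=(rp)^{-1}\pal_p$, and AFM1, AFM2 hold in the form of
Remark~1. The twisted periods are the functions with $f'=a\,p^{\nu/r}$, where $a$
is a constant. For them $ef=a\,p^{1+(\nu-1)/r}\in\cP_{\nu-1}$, so AFM3 holds too.
But
$$
(e,E)=r\,p^{2-1/r}
$$
is constant only for $d=0$. For instance, for $d=-1$ we get $\eta=p\,dp^2$, and
the field $e=\pal_p$ is not flat for this metric.

For $d=0$ the example illustrates Lemma \ref{limit}. In the coordinate $t=p^2/2$
we have $e=\pal_t$ and
$$
g=\frac{dt^2}{2t},\qquad
\lambda\,\phi_\lambda^*g=\frac{dt^2}{2(1+t/\lambda)},\qquad
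\eta=\frac{dt^2}{2}.
$$

\medskip

{\bf Remark 2.} The equation (\ref{lstar}) says that $e$ is an eventual identity
for $*$. This notion is due to Yu.~I.~Manin \cite{ma}, and its characterization by
an equation of this type to L.~David and I.~Strachan \cite{ds}. The passage from
(\ref{lstar}) to $\Lie_e(\cdot)=0$ is a small part of their theory. The vanishing
of the two coefficients in (\ref{br}) is taken as a pair of axioms by Y.~Konishi,
S.~Minabe and Y.~Shiraishi \cite{kms}. In the presence of a metric, the
definition in \cite[\S 2]{km} also includes the axiom
$(\Lie_eg)(u,v)=-(e*u,v)$, which Dubrovin deduces from the sign rule. By
(\ref{defect}) this tensor equation is equivalent to the scalar condition (b).

\medskip

{\bf Remark 3.} The family of structures with the unity $E-\lambda e$ is not new.
Dubrovin attaches it to a given Frobenius manifold at the end of Section 3 of
\cite{du}, and he observes there that, after rescaling, it returns to that
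Frobenius manifold as $\lambda\to\infty$. Its relation to translations along $e$
is used in \cite[Section 4]{du} and, for a given bi-flat $F$-manifold, in
\cite{al}. In \cite[\S 2.4]{kms} the family is built from the dual data, and its
flatness is verified by computing the curvature. The idea of producing a flat
pencil from one flat metric that depends linearly on a coordinate goes back to
K.~Saito \cite{sa} and Dubrovin \cite[Appendix D]{cime}. What we add is that
Dubrovin's observation can be run backwards. By Lemma \ref{lie} the flow of $e$
produces the whole family before any Frobenius structure is known to exist, and
rationality in $\lambda$ then proves the axioms.

\end{document}
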